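# Many-to-One Interference Channels to Within Two Bits for Any Number of Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian many-to-one interference channel, where $K$ links with interference-free receivers all disturb one further link. Its capacity region was known to within order $K\log K$ bits per user. We determine it to within $2$ bits per user, for every $K$ and all channel gains. The result rests on a binary expansion model with carry-overs, a layered modulo-lattice scheme whose losses do not accumulate over the layers, and a matching outer bound. We also determine the capacity region of the reciprocal one-to-many channel to within $1$ bit per user, and show that the two regions can be order $K\log K$ bits apart.

## I. Introduction

A constant-gap result describes an interference network well when the gap is small compared with the rates. For two users this is the case [3]. For larger networks the known gaps usually grow with the number of users, and it is then unclear whether the coding scheme or the outer bound is at fault. The simplest network in which this question meets interference alignment is the many-to-one channel of Bresler, Parekh and Tse [2].

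This channel has $K+1$ transmitter–receiver pairs with independent messages. Receiver $0$ hears every transmitter, and each other receiver hears only its own. After scaling inputs and outputs, the real-valued channel is

$$
y_0=x_0+\sum_{i=1}^K x_i+z_0,\qquad y_i=x_i+z_i,\quad i=1,\dots,K. \tag{1}
$$

The noises $z_i\sim\mathcal N(0,N_i)$ are white, and transmitter $i$ has power constraint $P_i$. In terms of the usual parameters,

$$
P_0=\mathsf{SNR}_0,\quad N_0=1,\qquad P_i=\mathsf{INR}_i,\quad N_i=\mathsf{INR}_i/\mathsf{SNR}_i\quad(i\ge1).
$$

We assume that the gains of all links in (1) are nonzero, since otherwise a user decouples or has rate zero. The capacity region is denoted by $\mathcal C$. We ask whether $\mathcal C$ can be determined to within a number of bits per user that depends neither on the gains nor on $K$.

### A. Related Works

Bresler, Parekh and Tse [2] solve the linear deterministic version [4] of (1). With layered lattice codes, they then approximate $\mathcal C$ to within order $K\log K$ bits per user. They also approximate the one-to-many channel, with a gap linear in $K$ for the interfering user, and show that the two deterministic channels have the same capacity region.

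Sharper results restrict the gains. Jovičić *et al.* [5] treat a special class of these channels. Annapureddy and Veeravalli [6] and Cadambe and Jafar [7] find the sum capacity under weak interference. Zhu and Gastpar [8] obtain capacity and constant-gap results independent of $K$ in some symmetric settings. To our knowledge, no gap independent of $K$ was known for general gains.

Our starting point is Wang's work [1] on the multiple access channel with interferences known to the transmitters. Guided by a binary expansion model, he stacks modulo-lattice layers, each shared by a subset of the users. Every layer has its own minimum mean-square error (MMSE) scaling and treats the layers below as noise. Its rate is then a ratio of cumulative powers, reduced by a term for the users who share it. We carry this architecture over to (1). The higher layers are precoded away in [1], whereas here the receiver subtracts them.

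### B. Main Contribution

We determine $\mathcal C$ to within $2$ bits per user (Theorem IV.3). The approximating region comes from a binary expansion model in which the carry-overs of aligned signals occupy levels of their own. This correction is necessary: the model without carry-overs can be wrong by order $K\log K$ bits per user (Theorem II.3). A better coding scheme alone therefore cannot close the gap to that model.

The main difficulty is that order $K$ layers may be needed, so neither bound may lose a constant per layer. For achievability, the layered modulo-lattice scheme loses rate only near each user's noise level and power level. For the converse, we measure how much of each level a code occupies by its MMSE in Gaussian noise, a viewpoint also used in [15]. We start from the superadditivity of the MMSE, which underlies the proof of the entropy power inequality by Verdú and Guo [14]. The new step is to make the noise variance exponentially distributed. The averaged MMSE then obeys the carry-over rule of the model exactly (Lemma A.2).

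A simpler version of the argument determines the one-to-many capacity region to within $1$ bit per user (Theorem IV.4).

### C. Notations

- The block length is $n$, and boldface letters denote vectors in $\mathbb R^n$.
- $\log$ has base $2$ and $\ln$ has base $e$. We write $[a:b]=\{a,\dots,b\}$ and $\log^+x=\max\{0,\log x\}$.
- For a rate vector $r$ and a number $\delta$, the vector $(r-\delta)^+$ has coordinates $\max\{0,r_i-\delta\}$.
- The interval $(a,b)$ is empty if $b\le a$. Lebesgue measure is denoted by $|\cdot|$.

### D. Paper Organization

Section II introduces the binary expansion model with carry-overs. Section III describes the layered scheme and computes its rates. Section IV states the constant-gap results, and Section V concludes. The outer bound and the one-to-many result are proved in the appendices.

## II. A Binary Expansion Model with Carry-Overs

Rounding to integer bit levels would cost a constant per layer, so we use a continuum of levels. A *level* is a power $t>0$. The *width* of a set $A$ of levels, in bits, is

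$$
\mu(A)=\int_A\frac{dt}{2t\ln2},\qquad\text{so that}\qquad \mu\big((a,b)\big)=\tfrac12\log\frac ba\quad(0<a\le b).
$$

The *window* of user $i$ is $W_i=(N_i,P_i)$, the set of levels between its noise and its power.

**Definition II.1 (Layouts).** A *layer* is an interval $(a,b)$ with $0\le a<b<\infty$, together with *heights* $e_1,\dots,e_K\ge0$ that satisfy the carry-over rule

$$
\sum_{i=1}^K e_i\le b. \tag{2}
$$

A *layout* is a finite family of layers with disjoint intervals. Let $F$ be the union of these intervals, and let $E_i$ be the union of the intervals $(a,e_i)$ over all layers. The rates of the layout are

$$
r_0=\mu(W_0\setminus F),\qquad r_i=\mu(W_i\cap E_i),\quad i\in[1:K]. \tag{3}
$$

The region $\mathcal R^*$ is the closed convex hull of all nonnegative vectors dominated by the rates of some layout. The *carry-free* region $\mathcal R^\circ$ is defined in the same way, with (2) replaced by $e_1=\dots=e_K=b$.

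The region $\mathcal R^\circ$ is the continuous form of the deterministic model in [2], where each level goes either to user $0$ or to all the others. Clearly $\mathcal R^*\subseteq\mathcal R^\circ$. The next two statements show that $\mathcal R^*$ has a finite-dimensional description and that it can be much smaller than $\mathcal R^\circ$.

**Lemma II.2 (Number of Layers).** Layouts with at most $4K+3$ layers generate $\mathcal R^*$.

*Proof.* See Section II-B. ∎

**Theorem II.3 (Cost of Carry-Overs).** Let $K=2k$ with $k\ge3$, and put

$$
\Delta_k=\frac{k-1}{8}\log\frac k2 .
$$

There are channel gains and a vector $r\in\mathcal R^\circ$ such that $(r-\delta)^+\notin\mathcal R^*$ for every $\delta<\Delta_k$.

*Proof.* See Section II-C. ∎

### A. Motivating Examples

First let all $K+1$ windows equal $(1,P)$, and take $a\in(1,P)$. The layer $(a,KP)$ with heights $P$ gives the levels $(a,P)$ to every interferer and leaves $(1,a)$ to user $0$. The carry-overs fall in $(P,KP)$, above the window of user $0$, and cost nothing.

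Next let the interferers have the window $(1,Q)$ with $Q>1$, and let $P_0>KQ$. Serving all of them at full rate takes the layer $(1,KQ)$. The carry-overs now fall inside $W_0$, and user $0$ gets $\frac12\log K$ bits less than in the carry-free model.

Finally, suppose that the interferers and user $0$ alternate many times along the levels. The loss of the second example is then paid at the top of every layer. Theorem II.3 shows that order $K$ such alternations can be forced.

### B. Number of Layers

Both regions in Lemma II.2 are closed, convex, and closed under decreasing a coordinate. It suffices to compare weighted sums with weights $\lambda_i\ge0$. By (3),

$$
\sum_{i=0}^K\lambda_ir_i=\lambda_0\mu(W_0)+\sum_{\text{layers}}v,
$$

where the *value* of a layer is

$$
v=\sum_{i=1}^K\lambda_i\,\mu\big((a,e_i)\cap W_i\big)-\lambda_0\,\mu\big((a,b)\cap W_0\big). \tag{4}
$$

The windows have at most $2K+2$ endpoints, so at most $2K+2$ layers contain an endpoint. Layers below or above all endpoints have value zero and can be deleted. Each remaining layer lies in one of at most $2K+1$ segments between consecutive endpoints.

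Fix a segment. For a layer in it, let $g$ be the total weight of the users $i\ge1$ that have $e_i>a$ and whose window contains the segment. Subtract $\lambda_0$ from $g$ if $W_0$ contains the segment. Then $v\le g\,\mu((a,b))$.

If every layer in the segment has $g\le0$, delete them all. Otherwise keep only a layer with the largest $g$. Multiply its $a$, $b$ and heights by a common factor, so that its top is the highest top among these layers. This preserves (2) and its value. Then lower its bottom by the total width of the deleted layers. The new interval stays within the span of the old ones. Its value grows by at least $g$ times that width, which is at least the total value deleted.

Thus one layer per segment suffices, and Lemma II.2 follows. ∎

### C. Cost of Carry-Overs

Put $\epsilon=1/k$, $H=\frac12\log(k/2)$ and $L=kH$. Let $W_0$ have width $2kL$, and cut it into $2k$ blocks of width $L$, numbered from the bottom. Users $1,\dots,k$ have the window $W_0$. For $j\in[1:k]$, the window of user $k+j$ is block $2j-1$. Any choice of windows is realized by suitable gains.

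Giving the odd blocks to the interferers yields a vector $r\in\mathcal R^\circ$ with $r_0=\dots=r_k=kL$ and $r_{k+j}=L$. Take the weights

$$
\lambda_0=1,\qquad \lambda_1=\dots=\lambda_k=\frac{1-\epsilon}{k},\qquad \lambda_{k+1}=\dots=\lambda_{2k}=2\epsilon .
$$

Their sum is at most $4$, and $\sum_i\lambda_ir_i=2kL+\epsilon kL$.

Now consider any layer that obeys (2). Let $x_{\rm o}$ and $x_{\rm e}$ be the widths it covers in the odd and even blocks, and let $x=x_{\rm o}+x_{\rm e}$. If $x=0$, then $v=0$. If $b>P_0$, then $v\le\epsilon(x_{\rm o}-x_{\rm e})\le0$, because the top block is even.

In the remaining case, user $i\le k$ receives $\big(x+\frac12\log(e_i/b)\big)^+$ from the layer. If $s$ of these $k$ numbers are positive, then (2) and Jensen's inequality bound their sum by $s(x-\frac12\log s)$. Their average is therefore at most $x/2$ when $s\le k/2$, and at most $x-H$ when $s>k/2$. Hence

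$$
v\le\epsilon(x_{\rm o}-x_{\rm e})-(1-\epsilon)\min\{x/2,\,H\}.
$$

Since $\epsilon\le1/3$, this is nonpositive when $x\le2H$.

Let $M$ be the number of layers with $b\le P_0$ and $x>2H$. Each has $x_{\rm o}-x_{\rm e}\le L$, and the odd blocks have total width $kL$. As $\epsilon L=H$,

$$
\sum_{\text{layers}}v\le\epsilon L\min\{M,k\}-(1-\epsilon)HM\le\epsilon kL-(k-1)H .
$$

So every point of $\mathcal R^*$ has weighted sum at most $\sum_i\lambda_ir_i-(k-1)H$. If $(r-\delta)^+\in\mathcal R^*$, then $4\delta\ge(k-1)H$, that is, $\delta\ge\Delta_k$. ∎

### D. Implication on the Gaussian Problem

The model sets two tasks. For achievability, a layer $(a,b)$ must add at most $b-a$ to the power at receiver $0$, and its sum must be decodable there when user $i$ sends $\frac12\log(e_i/a)$ bits. For the converse, every code must be decomposed into layouts that obey (2) with no slack. Section III does the first and Appendix A the second.

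## III. Layered Modulo-Lattice Scheme

We first recall the lattice facts that we need and analyze a single layer. We then stack the layers and add up their rates.

### A. A Primer on Lattices

For a lattice $\Lambda\subset\mathbb R^n$, let $Q_\Lambda$ be the nearest-neighbor quantizer, and let $\mathbf x\bmod\Lambda=\mathbf x-Q_\Lambda(\mathbf x)$. A *dither* of $\Lambda$ is a vector uniform on its basic Voronoi region. If $\mathbf d$ is a dither independent of $\mathbf v$, then $(\mathbf v-\mathbf d)\bmod\Lambda$ is again distributed as a dither [9]. The *power* of a random vector $\mathbf w$ is $\frac1n\mathbb E\|\mathbf w\|^2$.

**Lemma III.1 (Ordentlich and Erez [12, Theorems 2 and 3]).** Given a finite set of positive numbers, there are lattices $\Lambda(p)\subset\mathbb R^n$, one for each number $p$ in the set, with the following properties as $n\to\infty$.

1. If $p>q$, then $\Lambda(p)\subset\Lambda(q)$ and $\frac1n\log|\Lambda(q)/\Lambda(p)|\to\frac12\log(p/q)$, where $|\cdot|$ here counts cosets.
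2. The power of a dither of $\Lambda(p)$ tends to $p$.
3. Let $\mathbf w$ be a fixed linear combination of independent dithers of these lattices and an independent white Gaussian vector, with power tending to $\sigma^2$. Then $\Pr\{\|\mathbf w\|^2>n(\sigma^2+\eta)\}\to0$ for every $\eta>0$. Moreover, $\Pr\{Q_{\Lambda(q)}(\mathbf w)\ne\mathbf 0\}\to0$ whenever $q>\sigma^2$.

### B. Modulo-Lattice Scheme in Each Layer

A user $i$ that takes part in a layer has parameters $p_i>q_i$. It maps its sub-message to a coset representative $\mathbf v_i$ of $\Lambda(q_i)/\Lambda(p_i)$ and sends

$$
\mathbf x_i=(\mathbf v_i-\mathbf d_i)\bmod\Lambda(p_i).
$$

All dithers are independent and known to the receivers. In the limit, this signal has power $p_i$ and rate $\frac12\log(p_i/q_i)$.

The next lemma combines the MMSE scaling of [9], its form for unequal powers [10], and the recovery of the real sum as in [8], [11].

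**Lemma III.2 (One Layer).** A receiver observes $\mathbf y=\sum_{i\in S}\mathbf x_i+\mathbf w$. Here $\mathbf w$ is the sum of Gaussian noise and signals of other layers, with limiting power at most $T$. Put $p=\sum_{i\in S}p_i$. If

$$
q_i>\frac{pT}{p+T}\quad\text{for all } i\in S, \tag{5}
$$

then the receiver recovers $\sum_{i\in S}\mathbf x_i$ with probability tending to one. If $S$ has a single user, it also recovers that user's sub-message.

*Proof.* With $\alpha=p/(p+T)$,

$$
\alpha\mathbf y+\sum_{i\in S}\mathbf d_i=\sum_{i\in S}(\mathbf x_i+\mathbf d_i)+\Big[\alpha\mathbf w-(1-\alpha)\sum_{i\in S}\mathbf x_i\Big].
$$

The first sum on the right lies in $\Lambda(\min_iq_i)$. The bracket has limiting power at most $pT/(p+T)$. By Lemma III.1, quantizing to that lattice returns the first sum, and the receiver subtracts the dithers. For a single user, $\mathbf x_i+\mathbf d_i$ lies in the coset of $\mathbf v_i$. ∎

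### C. Overall Architecture

Fix a layout with rates $r$. Replace every height $e_i$ by $\min\{e_i,P_i/2\}$, and from now on let $E_i$ refer to these heights. For $i\ge1$, only levels in $(P_i/2,P_i)$ are lost from $W_i\cap E_i$, so

$$
\mu\big(E_i\cap(N_i,\infty)\big)\ge r_i-\tfrac12 . \tag{6}
$$

If the level $4$ lies inside a layer, let $B$ be the top of that layer. Otherwise let $B=4$. Every layer lies entirely below or entirely above $B$.

*Encoding.* Each transmitter sends the sum of its signals in the following layers.

1. *Ground layer.* All layers below $B$ are merged into one. In it, user $i\ge1$ has power $\frac34\ell_i$, where $\ell_i=|E_i\cap(0,B)|$. Rule (2) gives $\sum_i(e_i-a)^+\le b-a$ in each layer, so $\sum_i\ell_i\le B$.

2. *Shared layers.* In a layer $(a,b)$ above $B$, each user with $e_i>a$ has power
$$
p_i=e_i\,\frac{b-a}{b}.
$$
By (2), these powers sum to at most $b-a$. Also $e_i-a\le p_i\le e_i$.

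3. *Layers of user $0$.* User $0$ has one layer of power $b-a$ for each maximal interval $(a,b)$ of $(B,P_0)\setminus F$.

Take a layer of type 2 or 3 with bottom $a$. At receiver $0$, the noise and all lower layers together have power at most

$$
1+\tfrac34B+(a-B)\le a, \tag{7}
$$

because $B\ge4$.

User $0$ spends at most $P_0$. If the highest shared layer used by user $i\ge1$ has bottom $a$ and height $e_i$, then by (7) that user spends at most $a+e_i\le2e_i\le P_i$. If it uses no shared layer, it spends at most $\ell_i\le P_i/2$.

*Decoding.* Receiver $0$ works from the top down. It decodes each of its own layers, recovers the sum in each shared layer, and subtracts what it has found. It never decodes the ground layer. Receiver $i\ge1$ decodes all of its own layers from the top down.

### D. Achievable Rates in Each Layer

In a layer $(a,b)$ of user $0$, Lemma III.2 and (7) allow any rate below $\frac12\log(b/a)$. Since $(4,B)\subseteq F$, user $0$ obtains any rate below

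$$
\mu\big((B,P_0)\setminus F\big)\ge r_0-\mu\big((1,4)\big)=r_0-1 . \tag{8}
$$

In a shared layer, choose $q_i$ slightly larger than $p_i(N_i+a)/(N_i+e_i)$. Since $e_i>a$ and $p_i\ge e_i-a$,

$$
p_i\frac{N_i+a}{N_i+e_i}\ \ge\ \max\Big\{\frac{a(b-a)}{b},\ \frac{p_i(N_i+a)}{p_i+N_i+a}\Big\}.
$$

The first term gives (5) at receiver $0$, where $T=a$ and $p\le b-a$. The second gives (5) at receiver $i$, where $T=N_i+a$. The rate of user $i$ in this layer can therefore approach

$$
\tfrac12\log\frac{N_i+e_i}{N_i+a}=\int_a^{e_i}\frac{t}{t+N_i}\,d\mu(t).
$$

Adding the ground layer, user $i$ obtains any rate below

$$
\rho_i=\tfrac12\log\Big(1+\frac{3\ell_i}{4N_i}\Big)+\int_{E_i\cap(B,\infty)}\frac{t}{t+N_i}\,d\mu(t).
$$

We compare this with (6). Put $x=\max\{1,B/N_i\}$, so that $\ell_i/N_i\le x$. The density of $\mu$ is decreasing, so

$$
\mu\big(E_i\cap(N_i,B)\big)\le\tfrac12\log(1+\ell_i/N_i).
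$$

The loss above the level $xN_i$ is at most $\int_{xN_i}^\infty\frac{N_i}{t+N_i}\,d\mu=\frac12\log(1+1/x)$. Hence

$$
\mu\big(E_i\cap(N_i,\infty)\big)-\rho_i\le\tfrac12\log\frac{(1+x)^2}{x(1+3x/4)}\le\tfrac12\log\frac{16}{7}<0.6 .
$$

The middle inequality is equivalent to $7\le2x+5x^2$, which holds for $x\ge1$. Together with (6),

$$
\rho_i\ge r_i-1.1 . \tag{9}
$$

It remains to remove the randomness. Inequality (5) is strict, so all lattices can be shrunk slightly. By Lemma III.1, a codeword then violates its power constraint with vanishing probability. We replace such a codeword by zero and count the event as an error. A union bound over the finitely many decoding steps shows that the average error probability vanishes. It therefore vanishes for some fixed choice of the dithers.

## IV. Constant Gap to Capacity

The two bounds and their consequence are as follows.

**Lemma IV.1 (Outer Bound).** If $R\in\mathcal C$, then $(R-0.85)^+\in\mathcal R^*$.

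*Proof.* See Appendix A. ∎

**Lemma IV.2 (Inner Bound).** If $r\in\mathcal R^*$, then $(r-1.1)^+\in\mathcal C$.

*Proof.* For the rates of a layout, this is (8) and (9). It extends to $\mathcal R^*$ by time sharing and closure, because each coordinate of $(r-1.1)^+$ is convex and nondecreasing in $r$. ∎

**Theorem IV.3 (Constant Gap to Capacity).** For every $K$ and all channel gains, the layered modulo-lattice scheme with time sharing achieves $(R-1.95)^+$ for every $R\in\mathcal C$.

*Proof.* Combine Lemmas IV.1 and IV.2. ∎

Exchanging the roles of transmitters and receivers in (1) gives the one-to-many channel. After scaling, it reads

$$
y_0=x_0+z_0,\qquad y_i=x_i+x_0+z_i,\quad i\in[1:K], \tag{10}
$$

where user $i$ now has noise variance $1/P_i$ and power $1/N_i$. Its windows are the images of the $W_i$ under $t\mapsto1/t$. This map preserves $\mu$, so both channels have the same region $\mathcal R^\circ$. Let $\mathcal C'$ be the capacity region of (10).

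**Theorem IV.4 (One-to-Many Channel).** If $R\in\mathcal C'$, then $(R-\frac12)^+\in\mathcal R^\circ$. If $r\in\mathcal R^\circ$, then $(r-\frac12)^+\in\mathcal C'$.

*Proof.* See Appendix B. ∎

**Remark IV.5 (Reciprocity).** The reciprocity found in [2] for the deterministic channels holds with a universal constant in one direction only. Since $\mathcal R^*\subseteq\mathcal R^\circ$, every $R\in\mathcal C$ satisfies $(R-1.35)^+\in\mathcal C'$. In the other direction, take the gains and the vector $r$ of Theorem II.3. Then $R'=(r-\frac12)^+$ lies in $\mathcal C'$. By Lemma IV.1, $(R'-\delta)^+\notin\mathcal C$ for $0\le\delta<\Delta_k-1.35$, and $\Delta_k$ is of order $K\log K$.

**Remark IV.6 (Complex Channels).** In both networks, the phases of complex gains can be absorbed into the inputs and outputs. One complex channel use then equals two real uses, and all gaps hold per real dimension.

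## V. Conclusion

We have determined the capacity regions of the Gaussian many-to-one and one-to-many interference channels to within $2$ bits and $1$ bit per user, for any number of users. In the many-to-one channel, the discrepancy of order $K\log K$ with the deterministic model is a property of the channel. It is caused by the carry-overs of aligned signals, which no code avoids. Once the model accounts for them, layered modulo-lattice coding is optimal up to a universal constant. We have not optimized the constants, and the exact capacity regions remain open.

## Appendix A: Proof of Lemma IV.1

For a random vector $\mathbf x$ of finite power and an independent standard Gaussian vector $\mathbf z$, define

$$
m_{\mathbf x}(t)=\frac1n\mathbb E\big\|\mathbf x-\mathbb E[\mathbf x\mid\mathbf x+\sqrt t\,\mathbf z]\big\|^2,\qquad \theta_{\mathbf x}(t)=\frac{m_{\mathbf x}(t)}{t}.
$$

Then $m_{\mathbf x}(0)=0$. Using the observation itself as an estimate shows that $0\le\theta_{\mathbf x}\le1$. The I-MMSE relation [13] reads

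$$
\frac1nI(\mathbf x;\mathbf x+\sqrt T\,\mathbf z)=\int_T^\infty\theta_{\mathbf x}\,d\mu . \tag{11}
$$

Thus $\theta_{\mathbf x}(t)$ plays the role of the fraction of level $t$ that $\mathbf x$ occupies.

Fix a code with inputs $\mathbf x_0,\dots,\mathbf x_K$, which are independent. Let $\mathbf s=\sum_{i\ge1}\mathbf x_i$, and write $m_i$ and $\theta_i$ for $m_{\mathbf x_i}$ and $\theta_{\mathbf x_i}$. As in [14],

$$
m_{\mathbf s}\Big(\sum_{i=1}^K\tau_i\Big)\ge\sum_{i=1}^Km_i(\tau_i)\qquad\text{for all }\tau_i\ge0. \tag{12}
$$

Indeed, revealing every $\mathbf x_i+\sqrt{\tau_i}\,\mathbf z_i$, with independent $\mathbf z_i$, instead of their sum can only lower the error. The $K$ individual errors are then independent with zero mean.

Write $\mathrm{Exp}(t)$ for the exponential law with mean $t$. Let $Y\sim\mathrm{Exp}(1)$, and let $\Gamma$ have density $xe^{-x}$ on $(0,\infty)$. Define

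$$
\bar\theta_{\mathbf x}(t)=\frac{\mathbb E\,m_{\mathbf x}(tY)}{t}=\mathbb E\,\theta_{\mathbf x}(t\Gamma)=\frac1{t^2}\int_0^\infty m_{\mathbf x}(\tau)e^{-\tau/t}\,d\tau . \tag{13}
$$

This function takes values in $[0,1]$. Since $m_{\mathbf x}$ is bounded, $\bar\theta_{\mathbf x}$ is continuous on $(0,\infty)$ and tends to zero at infinity. By (12), $\bar\theta_{\mathbf s}\ge\bar\theta_i$ for each $i\ge1$.

### 1) The carry-over inequality

Inequality (12) constrains $\mathbf s$ only at exact sums of levels. The following coupling reaches the levels in between. It is in the spirit of the decompositions of exponential variables in [16].

**Lemma A.1.** Let $0<\alpha\le1$, $0<\beta<1$ and $\alpha+\beta\ge1$. There are nonnegative random variables $U$ and $V$ such that

- $U+V\sim\mathrm{Exp}(1)$ and $V\sim\mathrm{Exp}(\beta)$;
- $U$ has the law $\mathrm{Exp}(\alpha)$ with probability $(1-\beta)/\alpha$, and is zero otherwise.

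*Proof.* Put $\pi=(\alpha+\beta-1)/(\alpha\beta)$. It lies in $[0,1]$, because $(1-\alpha)(1-\beta)\ge0$. Let $\zeta$ be independent of $Y$, with the law $\mathrm{Exp}(\beta/(1-\beta))$ with probability $\pi$, and equal to zero otherwise. Set

$$
U=\alpha(Y-\zeta)^+,\qquad V=Y-U=\min\{Y,\zeta\}+(1-\alpha)(Y-\zeta)^+ .
$$

We have $\Pr\{Y>\zeta\}=1-\pi\beta=(1-\beta)/\alpha$. On this event $Y-\zeta\sim\mathrm{Exp}(1)$, by memorylessness. This gives the law of $U$.

Given $\zeta>0$, the variable $\min\{Y,\zeta\}$ is $\mathrm{Exp}(\beta)$ and is independent of $(Y-\zeta)^+$. The latter is zero with probability $\beta$ and $\mathrm{Exp}(1)$ otherwise. With $f=1-\alpha$, for $\xi\ge0$,

$$
\mathbb Ee^{-\xi V}=\frac{1-\pi}{1+f\xi}+\frac{\pi}{1+\beta\xi}\Big(\beta+\frac{1-\beta}{1+f\xi}\Big)=\frac{1+\beta(1-\pi\alpha)\xi}{(1+\beta\xi)(1+f\xi)} .
$$

Since $\beta(1-\pi\alpha)=f$, this equals $1/(1+\beta\xi)$. ∎

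**Lemma A.2 (Carry-Over Inequality).** Let $S\subseteq[1:K]$ and $t>0$. Suppose that $0<t_i\le t$ for $i\in S$ and $\sum_{i\in S}t_i\ge t$. Then

$$
\bar\theta_{\mathbf s}(t)\ge\min_{i\in S}\bar\theta_i(t_i).
$$

*Proof.* Number the users in $S$ as $1,2,\dots$, and let $j$ be the first index with $t_1+\dots+t_j\ge t$. If $j=1$, then $t_1=t$, and the claim follows from $\bar\theta_{\mathbf s}\ge\bar\theta_1$.

Otherwise apply Lemma A.1 with $\beta=(t_1+\dots+t_{j-1})/t$ and $\alpha=t_j/t$. Put

$$
\tau_i=t_iV/\beta\quad(i<j),\qquad \tau_j=tU,
$$

and set all other $\tau_i$ to zero. Then $\sum_i\tau_i=t(U+V)\sim\mathrm{Exp}(t)$, and $\tau_i\sim\mathrm{Exp}(t_i)$ for $i<j$. The variable $\tau_j$ is $\mathrm{Exp}(t_j)$ with probability $(1-\beta)/\alpha$ and zero otherwise. Taking expectations in (12) and dividing by $t$ gives

$$
\bar\theta_{\mathbf s}(t)\ge\sum_{i<j}\frac{t_i}{t}\,\bar\theta_i(t_i)+(1-\beta)\,\bar\theta_j(t_j).
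$$

The coefficients on the right are nonnegative and sum to one. ∎

### 2) From a code to layouts

Define

$$
\bar r_0=\int_{W_0}(1-\bar\theta_{\mathbf s})\,d\mu,\qquad \bar r_i=\int_{W_i}\bar\theta_i\,d\mu\quad(i\ge1).
$$

We claim that $\bar r\in\mathcal R^*$. For $u\in(0,1)$, consider the open sets

$$
F^u=\{t:\bar\theta_{\mathbf s}(t)>u\},\qquad A_i^u=\{t:\bar\theta_i(t)>u\}.
$$

The set $F^u$ is bounded and contains every $A_i^u$. For each connected component $(a,b)$ of $F^u$, let $e_i=\sup\big(A_i^u\cap(a,b)\big)$, with $e_i=0$ if this set is empty.

These heights obey (2). Otherwise we could choose $t_i\in A_i^u\cap(a,b)$, for the users with $e_i>0$, such that $\sum_it_i>b$. Lemma A.2 would then give $\bar\theta_{\mathbf s}(b)>u$, although $b\notin F^u$.

Any finite set of components is therefore a layout, and $A_i^u\cap(a,b)\subseteq(a,e_i)$ in each of them. There are at most countably many components, the windows have finite width, and $\mathcal R^*$ is closed. Hence

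$$
\Big(\mu(W_0\setminus F^u),\ \mu(W_1\cap A_1^u),\ \dots,\ \mu(W_K\cap A_K^u)\Big)\in\mathcal R^* .
$$

By Fubini's theorem, the average of this vector over $u\in(0,1)$ is $\bar r$. The claim follows from the convexity of $\mathcal R^*$.

### 3) From layouts to rates

Define

$$
\Phi_0(T)=\tfrac1nI(\mathbf x_0;\mathbf x_0+\mathbf s+\sqrt T\,\mathbf z),\qquad \Phi_i(T)=\tfrac1nI(\mathbf x_i;\mathbf x_i+\sqrt T\,\mathbf z)\quad(i\ge1).
$$

If $R$ is achievable, Fano's inequality gives $R_i-\epsilon_n\le\Phi_i(N_i)$ for all $i\in[0:K]$, where $\epsilon_n\to0$. Each $\Phi_i$ is nonincreasing and satisfies $\Phi_i(T)\le\frac12\log(1+P_i/T)$.

Put $f_0=1-\theta_{\mathbf s}$, and $f_i=\theta_i$ for $i\ge1$. The chain rule and (11) give

$$
\Phi_0(T)=\int_T^\infty(\theta_{\mathbf x_0+\mathbf s}-\theta_{\mathbf s})\,d\mu .
$$

So for every $i\in[0:K]$ and $T\le T'$,

$$
\Phi_i(T)-\Phi_i(T')\le\int_T^{T'}f_i\,d\mu\le\tfrac12\log\frac{T'}{T}.
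$$

If $W_i$ is empty, then $\Phi_i(N_i)\le\frac12$. Otherwise, for any $x>0$, splitting at the levels $xN_i$ and $xP_i$ gives

$$
\Phi_i(N_i)\le\tfrac12\log^+x+\int_{W_i}f_i(xt)\,d\mu(t)+\tfrac12\log\Big(1+\frac1x\Big). \tag{14}
$$

Set $x=\Gamma$ and take expectations. By (13), the middle term becomes $\bar r_i$.

For the other two terms, use $\Pr\{\Gamma>x\}=(1+x)e^{-x}$ and $\mathbb E\ln\Gamma=1-\gamma$, where $\gamma$ is Euler's constant. Then $\mathbb E\ln(1+\Gamma)=1$, and

$$
\mathbb E\ln^+\Gamma=e^{-1}+\int_1^\infty\frac{e^{-x}}{x}\,dx<0.588,\qquad \mathbb E\ln\Big(1+\frac1\Gamma\Big)=\gamma<0.578 .
$$

Since $(0.588+0.578)/(2\ln2)<0.85$, we obtain $R_i-\epsilon_n\le\bar r_i+0.85$ for all $i$. Thus $(R-0.85-\epsilon_n)^+\in\mathcal R^*$. Letting $n\to\infty$ completes the proof. ∎

## Appendix B: Proof of Theorem IV.4

In this appendix, $N_i$, $P_i$ and $W_i$ denote the noise variances, powers and windows of channel (10).

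*Converse.* Receiver $0$ is free of interference, and every other receiver sees the interference $\mathbf x_0$. The derivation of (14), with $x=1$, gives

$$
R_0-\epsilon_n\le\int_{W_0}\theta_0\,d\mu+\tfrac12,\qquad R_i-\epsilon_n\le\int_{W_i}(1-\theta_0)\,d\mu+\tfrac12\quad(i\ge1).
$$

Let $F^u=\{t:\theta_0(t)\le u\}$. The integrals above are the averages over $u\in(0,1)$ of $\mu(W_0\setminus F^u)$ and $\mu(W_i\cap F^u)$. On the span of the windows, $F^u$ can be approximated in measure by finite unions of intervals. So the vector of these widths lies in $\mathcal R^\circ$ for each $u$, and so does its average.

*Achievability.* Let $F$ be a finite union of intervals, and put $E=W_0\setminus F$. We use single-user layers, where a layer $(a,b)$ has power $b-a$ and rate just below $\frac12\log(b/a)$. By Lemma III.2, it is decodable at any receiver where the noise and the lower layers have total power at most $a$.

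User $0$ sends one layer on each maximal interval of $E$. Below a layer with bottom $a$, receiver $0$ sees power $N_0+|E\cap(0,a)|\le a$. User $0$ therefore obtains the rate $\mu(E)$.

For $i\ge1$, let $c_i$ be the smallest level with $|(0,c_i)\setminus E|=N_i$. It is not an interior point of $E$. User $i$ sends one layer on each maximal interval of $(c_i,P_i)\setminus E$. All power constraints hold, since each user's layers are disjoint and lie below its power.

Below any layer of user $0$ or user $i$ with bottom $a\ge c_i$, receiver $i$ sees power at most

$$
N_i+|E\cap(0,a)|+|(c_i,a)\setminus E|=a .
$$

It can therefore decode all these layers from the top down.

The only levels of $W_i\setminus E$ that user $i$ leaves unused lie in $(N_i,c_i]\setminus E$. This set has Lebesgue measure at most $N_i$, so its width is at most $\mu((N_i,2N_i))=\frac12$. User $i$ thus obtains at least $\mu(W_i\cap F)-\frac12$. Time sharing and closure finish the proof. ∎

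## References

[1] I-H. Wang, "Distributed interference cancellation in multiple access channels," arXiv:1011.3588, 2010.

[2] G. Bresler, A. Parekh, and D. N. C. Tse, "The approximate capacity of the many-to-one and one-to-many Gaussian interference channels," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[3] R. H. Etkin, D. N. C. Tse, and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[4] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[5] A. Jovičić, H. Wang, and P. Viswanath, "On network interference management," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[6] V. S. Annapureddy and V. V. Veeravalli, "Gaussian interference networks: Sum capacity in the low-interference regime and new outer bounds on the capacity region," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

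[7] V. R. Cadambe and S. A. Jafar, "Interference alignment and a noisy interference regime for many-to-one interference channels," preprint, 2009.

[8] J. Zhu and M. Gastpar, "Lattice codes for many-to-one interference channels with and without cognitive messages," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[9] U. Erez and R. Zamir, "Achieving ½ log(1+SNR) on the AWGN channel with lattice encoding and decoding," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[10] W. Nam, S.-Y. Chung, and Y. H. Lee, "Nested lattice codes for Gaussian relay networks with interference," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[11] B. Nazer, "Successive compute-and-forward," in *Proc. Int. Zurich Seminar on Communications*, 2012.

[12] O. Ordentlich and U. Erez, "A simple proof for the existence of 'good' pairs of nested lattices," *IEEE Trans. Inf. Theory*, vol. 62, 2016; arXiv:1209.5083.

[13] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

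[14] S. Verdú and D. Guo, "A simple proof of the entropy-power inequality," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[15] R. Bustin and S. Shamai, "MMSE of 'bad' codes," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[16] A. J. Lawrance and P. A. W. Lewis, "A new autoregressive time series model in exponential variables (NEAR(1))," *Adv. Appl. Probab.*, vol. 13, 1981.
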